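# Short Proofs for Maximum Matchings in Temporal Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mertzios, Molter, Niedermeier, Zamaraev, and Zschoche showed that Maximum Temporal Matching is APX-complete for lifetime three, NP-hard on paths, and fixed-parameter tractable for two natural parameterizations. We give shorter proofs of these four theorems, each at full strength. For APX-hardness, the temporal graph is just the incidence graph of a 3-dimensional matching instance, and the threshold improves from $664/665$ to $474/475$. For paths, we write the incidence matrix of a formula with one $6\times6$ tile and two variants of it, so that planarity, grid embeddings, and parity corrections are not needed. The two algorithms rest on one exchange argument and on one greedy choice of a basis, respectively.

## 1 Introduction

A maximum matching in a static graph can be found in polynomial time. The picture changes when edges are available only at certain times and a matched vertex must rest before it is used again. We work in the following model, which goes back to Kempe et al. [12].

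**Definition 1 (Temporal Graph).** A *temporal graph* $\mathcal G=(G,\lambda)$ consists of an *underlying graph* $G=(V,E)$ and a finite nonempty set $\lambda(e)$ of positive integer *labels* for each $e\in E$. A pair $(e,t)$ with $t\in\lambda(e)$ is a *time edge*. The largest label is the *lifetime* $T$.

Given $\Delta\ge1$, two distinct time edges *conflict* if they share a vertex and their labels differ by less than $\Delta$. Maximum Temporal Matching asks for a largest conflict-free set of time edges. Mertzios et al. [15] introduced this problem, following a related model of Baste et al. [3].

The paper [15] does not single out one main theorem. Its leading results are two hardness theorems, which we reprove in Section 3. Its longest arguments concern two fixed-parameter algorithms, which we replace in Section 4. We use no lemma from [15]. Its $\frac{\Delta}{2\Delta-1}$-approximation already has a short proof, and we leave it aside.

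The APX-hardness proof in [15] computes a 4-edge-coloring of a cubic graph, doubles the vertices, and normalizes solutions by induction. Closest to our proof is Madarasi's reduction [13] from 3-dimensional matching to the double matching problem, which gives the threshold $949/950$. Juhász and Madarasi [11] use that problem for temporal matchings in trees. We start from the same problem as Madarasi, and observe that its incidence graph needs no gadget (Section 3.1).

On paths, as noticed in [15], the problem with $\Delta=2$ is Independent Set on induced subgraphs of the diagonal grid. The proof there embeds a cubic planar graph in a grid, scales it, repairs bends and branchings, and corrects the parity of each path. The same problem arises in packing $2\times2$ squares, where hardness was proved with wires, clause gadgets, and either crossovers [9] or planarity [4].

The idea of letting rows and columns carry bits through each other appears in Abrahamsen and Stade [1] and in the crossing lattices of Nguyen et al. [17]. Hu et al. [10] encode weighted problems by a lattice of small cliques with one-way implications. We claim no novelty for such crossings. Our simplification is that *moving one cell turns a crossing into a literal test*. This removes all separate variable, clause, and routing gadgets (Section 3.2).

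For the solution size $k$, the algorithm in [15] computes a maximum matching and a quadratic kernel for the first time window. We keep its idea of moving time edges earlier, but apply it at a single vertex (Section 4.1).

For $\Delta$ combined with the matching number $\nu$ of $G$, the algorithm in [15] combines a matroid construction, an imported algorithm for representative families, and a dynamic program over windows. Zschoche [19] improved its running time by adding a binary tree for each vertex. We reach his bound with a single sweep (Section 4.2). Pruning partial solutions is due to Monien [16], and pruning them by choosing a basis is the method of Marx [14] and Fomin et al. [8]. Expressing disjointness by a resultant follows Blokhuis [5]. We prove the pruning lemma in full.

## 2 Preliminaries

**Temporal matchings.** A *$\Delta$-temporal matching* is a set of time edges no two of which conflict. We write $\mu_\Delta(\mathcal G)$ for the maximum size of such a set. The decision problem Temporal Matching asks whether $\mu_\Delta(\mathcal G)\ge k$, and is clearly in NP. The size $|\mathcal G|$ is the number of vertices plus the number of time edges. Running times refer to a RAM in which a vertex name or a label occupies $O(1)$ words.

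**Membership in APX.** A time edge equals or conflicts with at most four members of an optimal solution, two at each endpoint. Hence every inclusion-maximal solution is a $\frac14$-approximation.

**Three-dimensional matching.** An instance of 3DM-2 is a set of triples in $X_1\times X_2\times X_3$, where the $X_t$ are disjoint and each element lies in at most two triples. The goal is a largest *packing*, that is, a set of pairwise disjoint triples. We use the following result, from the paper that also supplies the constant in [15].

**Proposition 2** (Chlebík and Chlebíková [6]). *For every $\delta>94/95$, 3DM-2 has no polynomial-time $\delta$-approximation unless $\mathrm P=\mathrm{NP}$.*

The problem is also APX-hard in the formal sense. Indeed, Maximum Independent Set on cubic graphs is APX-hard [2], and subdividing each edge twice is an L-reduction, by Poljak's observation [18] that each double subdivision raises the independence number by exactly one. In the subdivided graph, give the three edges at each original vertex the colors $1,2,3$, and give each middle edge a color unused by its two neighbors. Replace each vertex by the triple of its edges, using a fresh element for a missing color. Packings are then exactly the independent sets.

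## 3 Hardness Results

### 3.1 APX-completeness for lifetime three

**Theorem 3.** *Temporal Matching is NP-complete and Maximum Temporal Matching is APX-complete, even if $\Delta=2$, $T=3$, and each edge has a single label. On these instances there is no polynomial-time $\delta$-approximation for any $\delta>474/475$, and in particular for any $\delta\ge664/665$, unless $\mathrm P=\mathrm{NP}$.*

The idea is to read the coordinates of a triple as time slots.

**Construction 1.** Take an instance of 3DM-2 with $N$ triples. Let $Z$ be the set of elements of $X_1\cup X_3$ that lie in two triples, so that $|Z|\le N$. The vertices of $\mathcal G$ are the triples and the elements of $X_2\cup Z$. Join each triple $(x_1,x_2,x_3)$ to $x_t$ at time $t$, whenever $x_t\in X_2\cup Z$. ◁

For $\Delta=2$, an element can be matched at most once. A triple can be matched at both times $1$ and $3$, but matching it at time $2$ excludes both.

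**Lemma 4.** *A packing $S$ yields a 2-temporal matching of size $|S|+|Z|$. A 2-temporal matching $M$ yields, in polynomial time, a packing of size at least $|M|-|Z|$.*

*Proof.* Given $S$, match each of its triples at time $2$. Each $z\in Z$ lies in a triple outside $S$; match $z$ to that triple. No conflict arises.

Given $M$, let $S$ be the set of triples matched at time $2$, and let $u$ be the number of unmatched elements of $Z$. Then $|M|=|S|+|Z|-u$. An element shared by two triples of $S$ is not in $X_2$, so it is in $Z$. It is unmatched, because both its neighbors are matched at time $2$. Discarding one triple for each shared element leaves a packing of size at least $|S|-u=|M|-|Z|$. ∎

*Proof of Theorem 3.* Let $\alpha$ be the maximum size of a packing. Each triple meets at most three others, so $\alpha\ge N/4$. By Lemma 4,
$$\mu_2(\mathcal G)=\alpha+|Z|\le5\alpha,$$
and the packing $S'$ obtained from $M$ satisfies $\alpha-|S'|\le\mu_2(\mathcal G)-|M|$. This is an L-reduction with constants $5$ and $1$, which gives both completeness statements. If $|M|\ge\delta\mu_2(\mathcal G)$, then $|S'|\ge(5\delta-4)\alpha$. For $\delta>474/475$ we have $5\delta-4>94/95$, and Proposition 2 applies. ∎

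### 3.2 NP-completeness when the underlying graph is a path

Two distinct cells of $\mathbb Z^2$ are adjacent in the *diagonal grid* if they differ by at most one in each coordinate.

**Theorem 5.** *Independent Set is NP-complete on induced subgraphs of the diagonal grid. Temporal Matching is NP-complete even if $\Delta=2$ and the underlying graph is a path.*

We reduce from SAT. We may assume that each clause has only positive or only negative literals: for each variable $x$, replace $\neg x$ by a new variable $x'$ and then add the clause $\neg x\vee\neg x'$. In the construction, variables are rows and clauses are columns.

**Construction 2.** Let the variables be $x_1,\dots,x_n$ and the clauses $c_1,\dots,c_m$, with the positive clauses listed first. We use three tiles, in which letters mark the cells that are present.

```
       neutral         positive        negative
5    . . u . . .     . . u . . .     . . u . . .
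4    . . U . . .     . U . . . .     . . U . . .
3    . . C C R r     . . C C R r     . . C C R r
2    l L C C . .     l L C C . .     l L C C . .
1    . . . D . .     . . . D . .     . . . . D .
0    . . . d . .     . . . d . .     . . . d . .
     0 1 2 3 4 5     0 1 2 3 4 5     0 1 2 3 4 5
```

Fill an array of $n$ rows and $m$ columns with tiles, without gaps, numbering from the bottom left. The tile in row $i$ and column $j$ is positive if $x_i\in c_j$, negative if $\neg x_i\in c_j$, and neutral otherwise. Delete $d$ from the bottom row of tiles and $u$ from the top row. Let $H$ be the subgraph of the diagonal grid induced by the remaining cells. ◁

Each tile splits into five cliques: the $2\times2$ *core* $C$ and the *arms* $\{l,L\}$, $\{r,R\}$, $\{u,U\}$, $\{d,D\}$. The picture shows that the only edges between different cliques are the following.

* **(a)** The cell $r$ is adjacent to $l$ in the next tile to the right, and $u$ is adjacent to $d$ in the tile above.
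* **(b)** The cells $L,R,U,D$ are adjacent to the two left, right, upper, and lower core cells, respectively, with two exceptions. In a positive tile, $U$ is adjacent only to the upper left core cell. In a negative tile, $D$ is adjacent only to the lower right one.

**Lemma 6.** *The formula is satisfiable if and only if $H$ has an independent set of size $5nm$.*

*Proof.* Such a set takes exactly one cell from each of the $5nm$ cliques.

($\Rightarrow$) Throughout row $i$, take $L,r$ if $x_i$ is true and $l,R$ if it is false. In each column, mark one tile whose literal is true. Take $D,U$ in that tile, $D,u$ in the tiles below it, and $d,U$ in the tiles above it. This uses no deleted cell and creates no edge of type (a).

It remains to choose the core cells. An unmarked tile takes one of $L,R$ and one of $U,D$, which leaves a core cell free. A marked positive tile takes $L,U,D$, which leaves the upper right core cell free. A marked negative tile takes $R,U,D$, which leaves the lower left one free.

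($\Leftarrow$) Set $x_i$ to true if and only if some positive tile in row $i$ takes $r$. No tile takes both $L$ and $R$, since together they block its core. So if a tile takes $r$, the next tile takes $L$ by (a), and hence takes $r$ as well. By induction,
$$\text{no tile to the right of a tile taking } r \text{ takes } l. \tag{1}$$

In column $j$, consider the lowest tile that takes $U$. It exists because the top tile has no $u$. It also takes $D$, because either it is the bottom tile or the tile below it takes $u$. Let $i$ be its row. By (b), the tile is not neutral, so two cases remain.

* The tile is positive. It must take the upper right core cell, and therefore $r$. So $x_i$ is true and satisfies $c_j$.
* The tile is negative. It must take the lower left core cell, and therefore $l$. All positive tiles of row $i$ lie to its left, so by (1) none of them takes $r$. So $x_i$ is false and satisfies $c_j$. ∎

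*Proof of Theorem 5.* Lemma 6 gives the first statement. For the second, let the array have its bottom left corner at $(0,0)$, and turn each cell $(a,b)$ of $H$ into the time edge $(\{a,a+1\},\,b+1)$. Every $a\in\{0,\dots,6m-1\}$ occurs, so the underlying graph is the path on $0,1,\dots,6m$. For $\Delta=2$, two time edges conflict exactly when their cells are adjacent. ∎

## 4 Algorithms

### 4.1 Fixed-parameter tractability for the solution size

**Theorem 7.** *Temporal Matching can be solved in $k^{O(k)}\cdot|\mathcal G|$ time.*

Let $(\{u,v\},t_0)$ be a time edge with the smallest label. Among the first appearances of the edges at $u$, let $K$ consist of the $2k-1$ earliest, or of all of them if there are fewer.

**Lemma 8.** *If there is a $\Delta$-temporal matching of size $k\ge1$, then there is one that meets $K$.*

*Proof.* Let $M$ be one of size $k$. Call a time edge *early* if its label is less than $t_0+\Delta$. Each vertex lies in at most one early member of $M$. If $u$ lies in none, then $(\{u,v\},t_0)$ conflicts with at most one member of $M$ and can be swapped in. So assume that $M$ contains an early time edge $a=(\{u,w\},t)$.

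No label is as small as $t-\Delta$, so all other members of $M$ at $u$ or $w$ have labels at least $t+\Delta$. We may therefore replace $a$ by any time edge $(\{u,w'\},t')$ with $t'\le t$, provided that $w'=w$ or $w'$ is not covered by $M\setminus\{a\}$.

If the first appearance of $\{u,w\}$ is in $K$, use it. Otherwise $K$ has $2k-1$ members, with labels at most $t$ and with distinct endpoints $w'$. The set $M\setminus\{a\}$ covers at most $2k-2$ vertices, so one of these members can be used. ∎

*Proof of Theorem 7.* Accept if $k=0$, and otherwise reject if no time edge remains. In all other cases, branch over $a\in K$: delete $a$ and the time edges that conflict with it, and recurse with $k-1$. Lemma 8 gives correctness. The search tree has depth at most $k$ and at most $2k-1$ branches per node, and each node costs $O(k|\mathcal G|)$ time. ∎

### 4.2 Fixed-parameter tractability for $\Delta$ and the matching number $\nu$

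We may assume that $\nu\ge1$ and $\Delta\le T$.

**Theorem 9.** *Maximum Temporal Matching can be solved in $(\Delta+1)^{O(\nu)}\cdot|\mathcal G|+O(T)$ time, and hence in $2^{O(\nu\Delta)}\cdot|\mathcal G|\cdot\frac T\Delta$ time.*

We scan the time edges chronologically and keep a short list of partial solutions. The next lemma decides which ones to keep.

**Lemma 10.** *Let $p,q\ge1$ and $\rho=\binom{p+q+1}{q}$. Given sets $X_1,\dots,X_h$ of at most $p$ integers each, one can keep at most $\rho$ of them so that the following holds. For every set $Y$ of at most $q$ integers, the first $X_j$ disjoint from $Y$, if there is one, is kept. If each integer occupies $O(1)$ words, this takes $(h\rho)^{O(1)}$ time.*

*Proof.* Write
$$g_j(z)=\prod_{x\in X_j}(z-x)=c_{j,0}+c_{j,1}z+\dots+c_{j,p}z^p.$$
Let $w_j\in\mathbb Q^\rho$ list the values of all $\rho$ monomials of degree at most $q$ in $c_{j,0},\dots,c_{j,p}$. Keep $X_j$ exactly when $w_j$ is not in the span of $w_1,\dots,w_{j-1}$. At most $\rho$ sets are kept.

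Fix $Y$. The product $\prod_{y\in Y}g_j(y)$ is nonzero exactly when $X_j\cap Y=\emptyset$. It is a polynomial of degree at most $q$ in $c_{j,0},\dots,c_{j,p}$, with coefficients depending only on $Y$. Thus it equals $\varphi(w_j)$ for a linear functional $\varphi$ that does not depend on $j$. The first $w_j$ with $\varphi(w_j)\ne0$ is not in the span of the earlier vectors, so $X_j$ is kept.

Each entry of $w_j$ occupies $O(pq)$ words, and $p,q\le\rho$. The kept indices are the pivot columns of the matrix $(w_1\cdots w_h)$, and Gaussian elimination over $\mathbb Q$ takes polynomial time [7]. ∎

*Proof of Theorem 9.* Compute a maximal matching of $G$ greedily, and let $q$ be four times its size, so that $2\nu\le q\le4\nu$. Within any $\Delta$ consecutive time slots, a $\Delta$-temporal matching is a matching of $G$, and so covers at most $q$ vertices. Put $p=q\Delta$. Then $\rho\le(\mathrm e(\Delta+2))^q=(\Delta+1)^{O(\nu)}$.

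Bucket-sort the time edges by label as $a_1,\dots,a_N$. Fix $i$, and let $t$ be the label of $a_i$. For $\Delta$-temporal matchings $A\subseteq\{a_1,\dots,a_i\}$ and $B\subseteq\{a_{i+1},\dots,a_N\}$, define
$$X(A)=\{(v,s): (e,r)\in A,\ v\in e,\ t\le s<r+\Delta\},$$
$$Y(B)=\{(v,s): (e,s)\in B,\ v\in e,\ s<t+\Delta\}.$$
Only labels in $(t-\Delta,t]$ contribute to $X(A)$, and only labels in $[t,t+\Delta)$ contribute to $Y(B)$. Hence $|X(A)|\le p$ and $|Y(B)|\le q$. Moreover, $A\cup B$ is a $\Delta$-temporal matching exactly when $X(A)\cap Y(B)=\emptyset$. We number the vertices $1,\dots,|V|$ and identify $(v,s)$ with the integer $v+s|V|$.

*Algorithm.* Start with $\mathcal F_0=\{\emptyset\}$. For $i=1,\dots,N$:

1. List the members $A$ of $\mathcal F_{i-1}$, together with those sets $A\cup\{a_i\}$ that are conflict-free. Order the list by non-increasing size.
2. Apply Lemma 10 to the corresponding sets $X(\cdot)$, and let $\mathcal F_i$ consist of the solutions that are kept.

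Return a largest member of $\mathcal F_N$.

*Correctness.* We show by induction that some optimal solution has its intersection with $\{a_1,\dots,a_i\}$ in $\mathcal F_i$. This is trivial for $i=0$. Let $M$ be such a solution for $i-1$. Put $A=M\cap\{a_1,\dots,a_i\}$ and $B=M\setminus A$. Then $A$ is listed in step $i$, and $X(A)\cap Y(B)=\emptyset$. The first listed $A'$ with $X(A')\cap Y(B)=\emptyset$ is kept, and $|A'|\ge|A|$. Thus $A'\cup B$ is an optimal solution as required.

*Running time.* Store each partial solution as its size, its last time edge, and a pointer to the rest. Only its last $q$ time edges are needed to test $a_i$ and to compute $X(\cdot)$. Each list has at most $2\rho$ members, so each of the $N\le|\mathcal G|$ steps takes $\rho^{O(1)}$ time. Sorting takes $O(|\mathcal G|+T)$ time. ∎

**Remark.** Zschoche [19] uses the parameter $\kappa$, the largest vertex cover number of the union of the edges in $\Delta$ consecutive slots. His input size is at least $T$. To recover his bound, cut time into blocks of length $\Delta$ and compute a maximal matching of the edges in each block. Let $q\le8\kappa$ be eight times the largest size found. Any $\Delta$ consecutive slots lie in two blocks, so this $q$ has the property used above. The same proof then gives $\Delta^{O(\kappa)}$ times the input size, for $\Delta\ge2$.

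## 5 Conclusion

Both hardness theorems of [15] follow by writing down the incidence structure of the source instance, once as a graph and once as an array of tiles. Neither fixed-parameter algorithm needs a maximum matching routine or matroid theory. Our arguments do not close the gap, for $\Delta=2$, between the ratio $2/3$ achieved in [15] and the threshold $474/475$. Nor do they address the question in [15] of a polynomial kernel for the parameter $k$ alone.
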